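# Harmonic stratified spheres of bounded energy: homotopy finiteness without bubbling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Li proved that harmonic maps of bounded energy from stratified 2-spheres to a closed Riemannian manifold lie in finitely many homotopy classes. We give a short direct proof. One integration by parts confines suitable lifts of these maps to a fixed compact domain in the universal cover. On that domain the energy bounds their periods, and the Hurewicz theorem gives the result.

## 1. The theorem

A *stratified sphere* is a tree of spheres $\Sigma=S_1\cup\dots\cup S_m$. That is, each $S_i$ is a 2-sphere with a smooth Riemannian metric, and for $i\ge2$ it meets $S_1\cup\dots\cup S_{i-1}$ in exactly one point. Let $P$ be the set of these points. Any number of spheres may meet at one point.

A continuous map $u$ from $\Sigma$ to a Riemannian manifold is *harmonic* if each $u|_{S_i}$ is a smooth harmonic map, possibly constant. Its energy is
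$$E(u)=\sum_i\frac12\int_{S_i}|du|^2 .$$

A *normalization* of $\Sigma$ is a continuous map $\phi:S^2\to\Sigma$ under which every point of $\Sigma\setminus P$ has exactly one preimage. Maps with different domains are compared through the compositions $u\circ\phi$. Section 4 checks that these definitions cover those of Chen and Li. Fix a base point $*\in S^2$.

**Theorem** (Chen–Li [1, Theorem 1.1]). *Let $N$ be a compact Riemannian manifold without boundary, and let $C>0$. Consider all maps $u\circ\phi:S^2\to N$, where $\Sigma$ is any stratified sphere, $\phi$ is any normalization of $\Sigma$, and $u:\Sigma\to N$ is harmonic with $E(u)\le C$.*

*These maps lie in finitely many free homotopy classes. For each $x_0\in N$, those that send $*$ to $x_0$ represent finitely many elements of $\pi_2(N,x_0)$.*

### Previous work

For $\Sigma=S^2$ the theorem follows from Parker's bubble tree convergence theorem [5], which builds on Sacks and Uhlenbeck [6]. Chen and Li [1] obtain the general case by taking a bubble tree limit on each component, applying the no-neck theorem, and gluing normalizations of the limits. A related compactness theorem, for bubble trees of branched immersions with bounded area and total curvature, is due to Mondino and Rivière [4].

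For arbitrary maps $S^2\to N$, an energy bound gives a decomposition into boundedly many pieces from a finite list; see Duzaar and Kuwert [2] and Van Schaftingen [8]. This yields finiteness when all orbits of $\pi_1(N)$ on $\pi_2(N)$ are finite. In general, finiteness fails without harmonicity, because two spheres can be joined along an arbitrarily long path at arbitrarily small cost in energy [1, 2, 8].

### What is new

The contribution is the proof. It uses no sequences of maps, $\varepsilon$-regularity, bubble trees or neck analysis. I know of no earlier proof of the theorem that avoids bubbling analysis. The argument also needs no bound on the number of components of $\Sigma$, so constant components require no separate treatment.

The individual ingredients are classical. The Lemma below is the familiar diameter bound obtained from monotonicity of area, as used by Gromov [3] and Simon [7]. We prove it in full, using Simon's test function. Bounding periods by energy is also standard; compare [8]. The observation here is that these two estimates, applied in the universal cover, already imply the theorem.

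Besides basic algebraic and differential topology, the proof uses four textbook facts.

* A sphere carries no nonzero holomorphic quadratic differential.
* **Hessian comparison.** If the sectional curvature is at most $1$, the distance $\rho$ from a point satisfies $\operatorname{Hess}\rho\ge\cot\rho\,(g-d\rho\otimes d\rho)$ for $0<\rho<\min(\operatorname{inj},\pi)$.
* **De Rham.** On a compact manifold $K$, possibly with boundary, every homomorphism $H_2(K;\mathbb Z)\to\mathbb R$ is given by integrating a smooth closed 2-form.
* **Hurewicz.** If $X$ is simply connected, then $\pi_2(X)\to H_2(X;\mathbb Z)$ is an isomorphism.

## 2. Energy bounds the diameter

We may assume that $N$ is connected. Multiplying its metric by a constant preserves harmonicity and multiplies all energies by that constant. So we may also assume that $N$ has sectional curvature at most $1$ and injectivity radius greater than $1$. The universal cover $(X,g)$ is complete and satisfies the same bounds.

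For $y\in X$, put $\rho=d(y,\cdot)$. The function $\rho^2$ is smooth on a neighbourhood of the closed unit ball about $y$. On that ball, Hessian comparison and the inequalities $1\ge\rho\cot\rho\ge1-\rho^2$ give
$$|\nabla\rho^2|^2=4\rho^2,\qquad \operatorname{Hess}\rho^2\ge2(1-\rho^2)\,g. \tag{1}$$

**Lemma.** *Every harmonic map $v:\Sigma\to X$ from a stratified sphere satisfies $\operatorname{diam}v(\Sigma)\le4E(v)$.*

*Proof.* Assume that $v$ is nonconstant. Put $e=\frac12|dv|^2$, and define a measure on $X$ by $\mu(A)=\int_{v^{-1}(A)}e$. Its total mass is $E(v)$.

On each $S_i$, the harmonic map equation $\nabla_{\bar z}v_z=0$ shows that the Hopf differential $g(v_z,v_z)\,dz^2$ is holomorphic, hence zero. In other words,
$$dv\text{ takes each orthonormal frame to two orthogonal vectors of length }\sqrt e. \tag{2}$$

Let $p$ be a point of some $S_i$ at which $d(v|_{S_i})\ne0$, and let $y=v(p)$. We claim that
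$$\mu(B(y,1))\ge\pi/2. \tag{3}$$

Put $s=\rho^2\circ v$. Since $v$ is harmonic, $\Delta s$ is the trace of $(\operatorname{Hess}\rho^2)(dv,dv)$. Hence (1) and (2) give
$$|\nabla s|^2\le4se,\qquad \Delta s\ge4(1-s)e\qquad\text{on }\{s\le1\}.$$
For $0<\varepsilon<1$, consider the nonnegative Lipschitz function
$$\eta=\begin{cases}1/\varepsilon-1,& s\le\varepsilon,\\ 1/s-1,&\varepsilon<s<1,\\ 0,&s\ge1.\end{cases}$$
Integrating by parts on each sphere and summing, we get
$$4\int(1-s)\,\eta\,e\;\le\;\int\eta\,\Delta s\;=\;\int_{\{\varepsilon<s<1\}}\frac{|\nabla s|^2}{s^2}\;\le\;4\int_{\{\varepsilon<s<1\}}\frac es .$$
The factor $(1-s)\eta$ is at least $1/\varepsilon-2$ on $\{s\le\varepsilon\}$, and at least $1/s-2$ on $\{\varepsilon<s<1\}$. The integrals of $e/s$ therefore cancel, leaving
$$\frac1\varepsilon\int_{\{s\le\varepsilon\}}e\;\le\;2\,\mu(B(y,1)).$$
By (2), $v|_{S_i}$ is an immersion near $p$, with induced area density $e$. For small $\varepsilon$, the set $\{s\le\varepsilon\}$ contains the disc of radius $\sqrt\varepsilon$ about $p$ in the induced metric. This disc has area $(\pi+o(1))\varepsilon$. Letting $\varepsilon\to0$ proves (3).

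Now let $y$ be any point of $v(\Sigma)$. If $dv$ vanished throughout $v^{-1}(B(y,1))$, then $v^{-1}(y)$ would be open and closed in $\Sigma$, and $v$ would be constant. So $B(y,1)$ contains a point to which (3) applies, and therefore $\mu(B(y,2))\ge1$.

Finally, let $D=\operatorname{diam}v(\Sigma)$, and let $y_0$ be one of two points of $v(\Sigma)$ at distance $D$. Since $v(\Sigma)$ is connected, it contains points $y_k$ with $d(y_0,y_k)=4k$ for $k=0,\dots,\lfloor D/4\rfloor$. The open balls $B(y_k,2)$ are disjoint, so
$$E(v)\ge\lfloor D/4\rfloor+1\ge D/4. \qquad\blacksquare$$

## 3. Proof of the theorem

**The domain.** Since $\Sigma$ is an iterated one-point union of spheres, it is simply connected and $H_2(\Sigma;\mathbb Z)=\bigoplus_i\mathbb Z[S_i]$, for any choice of orientations.

Let $r_i:\Sigma\to S_i$ collapse each subtree attached to $S_i$ to its point of attachment. The coefficient of $[S_i]$ in $\phi_*[S^2]$ is the degree of $r_i\circ\phi$. This map is closed, and it is bijective over the open set $S_i\setminus P$. It is therefore a homeomorphism over that set, and has degree $\pm1$. Thus
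$$\phi_*[S^2]=\sum_i\pm[S_i]. \tag{4}$$

**One compact set contains a lift of every map.** Fix $o\in X$. Choose a compact smooth domain $K\subset X$ containing the closed ball of radius $\operatorname{diam}N+4C$ about $o$. For example, take a large regular sublevel set of a proper smooth function $X\to[0,\infty)$.

Let $(\Sigma,\phi,u)$ be as in the theorem. Since $\Sigma$ is simply connected, $u$ has a lift $v:\Sigma\to X$ with $d(o,v(\phi(*)))\le\operatorname{diam}N$. The lift is harmonic and has the same energy as $u$. By the Lemma, $v(\Sigma)\subset K$.

**Finitely many homology classes occur in $K$.** Since $K$ is a compact manifold, we can write $H_2(K;\mathbb Z)=\mathbb Z^b\oplus T$ with $T$ finite. By de Rham's theorem, the $b$ integer coordinates are given by integrating closed 2-forms $\omega_1,\dots,\omega_b$ on $K$. Let $M$ bound their pointwise norms. None of $K,b,T,M$ depends on $(\Sigma,\phi,u)$.

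By (2) and (4), the $j$-th coordinate of $\alpha=(v\circ\phi)_*[S^2]\in H_2(K;\mathbb Z)$ has absolute value
$$\Big|\sum_i\pm\int_{S_i}v^*\omega_j\Big|\;\le\;M\,E(v)\;\le\;MC .$$
So $\alpha$ takes at most $|T|\,(2MC+1)^b$ values.

**Homology determines homotopy.** Two maps $v\circ\phi$ with the same class $\alpha$ are homologous in $X$. By the Hurewicz theorem they are homotopic in $X$, so their projections $u\circ\phi$ are homotopic in $N$. Hence at most $|T|\,(2MC+1)^b$ free homotopy classes occur.

For the based statement, take $o$ above $x_0$ and choose the lifts with $v(\phi(*))=o$. Then $\alpha$ determines the class of $v\circ\phi$ in $\pi_2(X,o)\cong\pi_2(N,x_0)$, and the same bound holds. $\blacksquare$

## 4. Agreement with the definitions of Chen and Li

This section only matches conventions.

**Domains.** In [1], a stratified surface is a connected space made of closed Riemann surfaces $S_i$, of genera $g_i$, with $m(p)\ge2$ local branches meeting at each point $p$ of a finite set $P$. It is called a stratified sphere when its genus
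$$1-\tfrac12\chi(\Sigma)+\tfrac12\sum_p(m(p)-1)$$
is zero. Let $\Gamma$ be the connected graph with a vertex for each $S_i$, a vertex for each $p$, and an edge for each local branch. Since $\chi(\Sigma)=\sum_i(2-2g_i)-\sum_p(m(p)-1)$, the genus equals $\sum_ig_i+b_1(\Gamma)$. It vanishes exactly when all the $S_i$ are spheres and $\Gamma$ is a tree. Ordering the spheres by their distance from $S_1$ in $\Gamma$ gives our definition.

**Harmonicity.** One may read the definition in [1] as requiring harmonicity only on $S_i\setminus P$. This gives the same maps, because a finite-energy harmonic map from a punctured disc to $N$ extends to a smooth harmonic map of the disc [6, Theorem 3.6].

**Homotopy.** A normalization in [1] is a continuous surjection $S^2\to\Sigma$ that collapses certain planar regions to the points of $P$ and maps their complement injectively into $\Sigma\setminus P$. One is obtained by replacing each $p\in P$ with a sphere with $m(p)$ holes. Every such map is a normalization in our sense.

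Chen and Li call $u_1$ and $u_2$ homotopic if $u_1\circ\phi_1\simeq u_2\circ\phi_2$ for some normalizations $\phi_1,\phi_2$. Choose one normalization for each domain. Our theorem then divides the harmonic maps of energy at most $C$ into finitely many families of mutually homotopic maps, which is [1, Theorem 1.1]. The class of $u\circ\phi$ can depend on $\phi$ through the signs in (4). We have counted all normalizations at once, so the conclusion holds under any orientation convention.
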